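\documentclass[11pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\aps}{\mathrm{APS}}
\newcommand{\supp}{\mathrm{supp}}

\title{The Maximin and AnyPrice Shares of\\[0.1cm] Agents with XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fair allocation of indivisible items to agents with XOS valuations.
For arbitrary entitlements, we show that every agent can receive $1/4$ of her {\em anyprice share}, improving on $1/6$.
Alternatively, every agent can receive half of that share, less the value of one item.
For equal entitlements, we show that every agent can receive $2/7$ of her anyprice share, and hence of her {\em maximin share}.
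This holds for any number of agents, where the previous bound was $4/17$.
\end{abstract}

\section{Introduction}
In a {\em fair allocation problem}, indivisible items are divided without payments among $n$ agents, whose entitlements $b_1,\dots,b_n$ sum to one.
We ask what fraction of her anyprice share (APS)~\cite{BEF24} each agent can be guaranteed when valuations are XOS, that is, maxima of additive functions.
For equal entitlements the APS is at least the maximin share (MMS)~\cite{Bud11}, and a series of MMS guarantees has approached $1/4$ from below.
We show that this value can be exceeded for every number of agents. Specifically:
\begin{itemize}
\item For arbitrary entitlements, there is an allocation giving each agent $i$ a fraction $\frac{1+2b_i}{4+4b_i}>\frac14$ of her APS.
\item For arbitrary entitlements, there is an allocation giving each agent half of her APS minus her largest value for a single item.
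\item For equal entitlements, there is an allocation giving each agent $2/7$ of her APS and MMS.
\end{itemize}

Our allocations are equilibria of two artificial auctions, whose analysis we present in the form that Ahunbay and Vetta~\cite{AV20} used for sequential auctions.
One derives linear inequalities that hold at every equilibrium, places them in a linear program, and exhibits a dual solution.
They use the program to bound total welfare. We use it to show that the other agents cannot afford to keep any single agent below her quota.
Examples show that the constants $1/4$ and $1/2$ are exact for our auctions.
Our results are existential, and we do not determine the best ratio over all allocations. It lies in $[1/4,1/2]$ for arbitrary entitlements and in $[2/7,1/2]$ for equal entitlements.

\subsection{Related Work}
Ghodsi et al.~\cite{GHSSY22} proved that $1/5$ of the MMS can be guaranteed to XOS agents, and that more than $1/2$ cannot.
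The guarantee was raised to about $0.219$ by Seddighin and Seddighin~\cite{SS24} and to $3/13$ by Akrami et al.~\cite{AMSS23}.
The closest work is that of Feige and Grinberg~\cite{FG25}, who obtained $4/17$ of the APS for equal entitlements and $1/6$ for arbitrary entitlements.
These are the best bounds we know of that hold for every $n$.
The same authors later obtained a ratio above $11/40$ for equal entitlements and sufficiently large $n$~\cite{FG26}. (We quote this figure from memory and do not use it.)
Large $n$ is also the subject of~\cite{FG26b}, and we claim no record in that regime.
For additive and submodular agents, APS guarantees have come from a sequential bidding game~\cite{BEF24,BF23}, but that game gives no constant guarantee to XOS agents~\cite{FG25}.

Several of our ingredients are known.
Primal-dual analyses of equilibria go back at least to Nadav and Roughgarden~\cite{NR10}.
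Marginal-contribution payoffs are a standard way to obtain a potential game~\cite{MS96}; compare~\cite{Vet02}.
A potential made of pairwise minima appears in Cole et al.~\cite{CCGMO11}, and potentials defined by ordering the players on each resource appear in Hansknecht et al.~\cite{HKS14}.
Our second auction divides items by the proportional rule of Kelly~\cite{Kel97}.
The preliminary removal of small acceptable sets in Section~\ref{sec:equal} follows~\cite{GHSSY22,AMSS23}.

\subsection{Overview}
Section~\ref{sec:model} defines the shares and the two auctions, and gives an example.
Section~\ref{sec:LP} derives the valid inequalities and the linear program.
In Section~\ref{sec:arbitrary} we construct dual solutions for arbitrary entitlements, each followed by a matching example.
Section~\ref{sec:equal} proves the bound of $2/7$ for equal entitlements.

\section{The Auction Model}\label{sec:model}
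Let $M$ be a finite set of items. For a vector $z\in\mathbb{R}^M_{\ge0}$ we write $z(S)=\sum_{e\in S}z(e)$ and $z^{\max}=\max_e z(e)$, and we let $\supp(z)$ be its support.
Agent $i$ has entitlement $b_i>0$, where $\sum_i b_i=1$.
She has a finite set $\mathcal{A}_i\subseteq\mathbb{R}^M_{\ge0}$ of {\em clauses}, and her value for a set $S$ is $v_i(S)=\max_{a\in\mathcal{A}_i}a(S)$.

We use the distributional definition of the anyprice share~\cite{BEF24}. The share $\aps_i$ is the largest number for which there is a probability distribution $\lambda$ over subsets of $M$ with
\begin{equation}\label{eq:aps}
v_i(S)\ge \aps_i \quad\text{whenever } \lambda_S>0,
\qquad\qquad
\sum_{S\ni e}\lambda_S\le b_i\quad\text{for all } e\in M.
\end{equation}
We fix such a $\lambda$ for each agent, and call the sets with $\lambda_S>0$ her {\em APS bundles}.
The MMS of an agent is the largest value that she can give to every part of a partition of $M$ into $n$ parts.
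When $b_i=1/n$, the uniform distribution on those parts shows that her APS is at least her MMS.
Valuations are monotone, so any items that we leave unallocated may be handed out arbitrarily.

\subsection{Bids, Payoffs and Equilibria}
An auction is held for a set $M'\subseteq M$ of items among a set $N'$ of {\em participants}. Each participant $i$ has a {\em quota} $q_i>0$.
To form a {\em bid}, she chooses a clause $a\in\mathcal{A}_i$, a set $S\subseteq M'$, and a cap $h$ equal to one of the entries of $a$. The bid is the vector
\[
z(e)=\begin{cases}\min\{a(e),h\}& e\in S\\ 0& e\notin S.\end{cases}
\]
There are finitely many bids, and each satisfies $z(T)\le v_i(T)$ for all $T$.
We write $a|_S$ for the bid with $h=a^{\max}$, and call the zero vector the {\em null bid}.
A participant with a non-null bid $z_i$ spreads her entitlement over the items, {\em spending}
\[
x_i(e)=b_i\cdot\frac{z_i(e)}{z_i(M)}
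\]
on item $e$. The null bid spends nothing.

Payoffs are specified by two functions.
The first is a {\em congestion cost} $C$. It is a symmetric function of a list of non-negative numbers, and it ignores zeros.
The second is an {\em allowance} $s_i(z)$ for each bid, which is zero for the null bid.
Let $x(e)$ be the list of amounts spent on $e$, and let $x_{-i}(e)$ be this list without participant $i$.
The {\em charge} $c_i$ and the {\em payoff} $u_i$ of participant $i$ are
\begin{equation}\label{eq:payoff}
c_i=\sum_{e}\big[C(x(e))-C(x_{-i}(e))\big],\qquad\qquad u_i=b_i\, s_i(z_i)-c_i.
\end{equation}
An {\em equilibrium} is a profile of bids in which no participant can increase her payoff by changing her bid.
These payoffs are only a device for selecting an allocation; we make no claim about the agents' true incentives.

\begin{claim}\label{cl:exists}
An equilibrium exists.
\end{claim}
\begin{proof}
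Let $\Phi=\sum_i b_i s_i(z_i)-\sum_e C(x(e))$. By (\ref{eq:payoff}), the difference $\Phi-u_i$ does not depend on $z_i$. So any profile that maximizes $\Phi$ is an equilibrium.
\end{proof}

\subsection{The Exclusive Auction and the Sharing Auction}
In the {\em exclusive auction}, each item with positive spending goes to a participant who spends the most on it, with ties broken arbitrarily.
Let $\mu_i(z)=\max\{z(L): L\subseteq M,\ z(L)<q_i\}$ be the largest value below the quota that a set can have under $z$. For non-null $z$, we take
\begin{equation}\label{eq:exclusive}
C(y_1,\dots,y_k)=\sum_{j<l}\min\{y_j,y_l\},\qquad\qquad s_i(z)=1-\frac{\mu_i(z)}{z(M)}.
\end{equation}
Thus the allowance is the least fraction of her spending that a participant must lose in order to fall below her quota.

In the {\em sharing auction}, participant $i$ is allotted the fraction $\xi_i(e)=x_i(e)/\sum_k x_k(e)$ of each item on which she spends. These fractions are then rounded by the following result.

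\begin{theorem}[\cite{BD05}, building on~\cite{LST90}]\label{thm:round}
Let $z_i,\xi_i\in\mathbb{R}^M_{\ge0}$ for each participant $i$, with $\sum_i\xi_i(e)\le1$ for every item $e$. Then there are disjoint sets $A_i\subseteq\supp(\xi_i)$ such that $z_i(A_i)\ge\sum_e\xi_i(e)z_i(e)-z_i^{\max}$ for every $i$. \qed
\end{theorem}

To define the cost, sort the positive amounts as $y_1\le\dots\le y_k$ and put $Y_j=y_1+\dots+y_j$. For non-null $z$, we take
\begin{equation}\label{eq:sharing}
C(y_1,\dots,y_k)=\sum_{j=1}^k\Big(y_j-\frac{y_j^2}{Y_j}\Big),\qquad\qquad s_i(z)=1-\frac{q_i+z^{\max}}{z(M)}.
\end{equation}

\noindent\textbf{Example 1.}
Four items form a $2\times2$ grid, and two agents have entitlement $1/2$.
The clauses of agent~$1$ are the indicator vectors of the rows, and those of agent~$2$ are the indicator vectors of the columns.
Each agent has APS and MMS equal to $2$. Every row meets every column, so some agent receives value at most $1$. This is the upper bound of $1/2$.

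Now hold the exclusive auction with quotas $1$. Let agent~$1$ bid on the first row and agent~$2$ on the first column.
Each spends $1/4$ on each of two items. Each has allowance $1$ and is charged $1/4$ for the common item, so each has payoff $1/2-1/4>0$.
Both meet their quotas, whoever wins the common item. We show next that a positive payoff always has this consequence.

\section{A Linear Programming Formulation}\label{sec:LP}
Section~\ref{sec:structure} bounds the charges from both sides.
The lower bounds show that a positive payoff certifies the quota.
The upper bounds give the valid inequalities of Section~\ref{sec:valid}.

\subsection{Structural Results}\label{sec:structure}
We begin with the cost function of the sharing auction.

\begin{lemma}\label{lem:cost}
Let $C$ be given by (\ref{eq:sharing}). Let $D$ be the increase in $C$ when an amount $x>0$ is added to a list with sum $P$. Then:
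\[
\text{\emph{(a)}}\ \ D\ge \frac{xP}{x+P},\qquad\qquad
\text{\emph{(b)}}\ \ D\le\frac{x+P}{4},\qquad\qquad
\text{\emph{(c)}}\ \ D\le\frac{x+4P}{9}.
\]
\end{lemma}
\begin{proof}
The sum in (\ref{eq:sharing}) can be evaluated for any order of the amounts, and the increasing order maximizes it.
To see this, let $y\le y'$ be adjacent, and let the amounts before them have sum $\sigma$. Placing $y$ first rather than $y'$ increases the sum by
\[
\frac{yy'}{\sigma+y+y'}\cdot\Big(\frac{y'}{\sigma+y'}-\frac{y}{\sigma+y}\Big)\ \ge\ 0.
\]
Appending $x$ to the end of the sorted old list adds the term $x-x^2/(x+P)=xP/(x+P)$. This proves (a).

For (b), sort the new list. Let $\sigma$ be the sum of the amounts before $x$, and let $w_1\le\dots\le w_r$ be the amounts after it. Put $W_j=\sigma+x+w_1+\dots+w_j$. Deleting $x$ leaves a sorted list, so
\begin{equation}\label{eq:D}
D=\frac{x\sigma}{x+\sigma}+\sum_{j=1}^r\frac{x\,w_j^2}{W_j(W_j-x)}.
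\end{equation}
If $r=0$ then $D=xP/(x+P)\le(x+P)/4$. So assume that $r\ge1$.
For $j\ge2$ we have $W_j-x\ge w_j+w_1\ge w_j+x$. Hence $W_j(W_j-x)\ge(w_j+x)^2\ge4xw_j$, and the $j$th summand is at most $w_j/4$.

It remains to show that the first term of (\ref{eq:D}) and the summand $j=1$ total at most $W_1/4$.
Scale so that $W_1=1$, and write $w=w_1\ge x$. Using $\sigma+x+w=1$, the two terms total
\begin{align*}
\frac{x\sigma}{1-w}+\frac{xw^2}{1-x}
&\ =\ x(1-x)+\frac{xw}{(1-x)(1-w)}\cdot\sigma(w-x)\\
&\ \le\ x(1-x)+\sigma(w-x)\\
&\ \le\ x(1-x)+\frac{(1-2x)^2}{4}\ =\ \frac14.
\end{align*}
The first inequality holds because $x+w\le1$. The second is the AM--GM inequality, since $\sigma+(w-x)=1-2x$. This proves (b).

For (c), first suppose that $P\le x$. Then $x$ can be placed last in the sorted list, so $D=xP/(x+P)$. This is at most $(x+4P)/9$ because $(x-2P)^2\ge0$.
If instead $P>x$, then $(x+P)/4\le(x+4P)/9$, and (c) follows from (b).
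\end{proof}

In particular, charges are non-negative in both auctions.

\begin{lemma}\label{lem:safe}
In either auction, a participant $i$ with $u_i>0$ receives a set of value at least $q_i$.
\end{lemma}
\begin{proof}
Her bid $z$ is non-null. Let $A_i$ be the set she receives. It suffices to show that $z(A_i)\ge q_i$.

Consider the exclusive auction, and suppose that $z(A_i)<q_i$. Then $z(A_i)\le\mu_i(z)$.
On each item $e\in\supp(z)\setminus A_i$ another participant spends at least $x_i(e)$, so this item contributes at least $x_i(e)$ to her charge. Therefore
\[
c_i\ \ge\ b_i\Big(1-\frac{z(A_i)}{z(M)}\Big)\ \ge\ b_i\,s_i(z).
\]
This contradicts $u_i>0$.

In the sharing auction, Lemma~\ref{lem:cost}(a) shows that item $e$ contributes at least $x_i(e)(1-\xi_i(e))$ to her charge. Summing over the items gives
\begin{equation}\label{eq:fractional}
u_i\ \le\ \frac{b_i}{z(M)}\cdot\Big(\sum_e\xi_i(e)z(e)-z^{\max}-q_i\Big).
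\end{equation}
So the bracket is positive, and Theorem~\ref{thm:round} gives $z(A_i)\ge q_i$.
\end{proof}

\subsection{A Set of Valid Inequalities}\label{sec:valid}
Define the {\em tolerance} of a non-null bid $z$ of participant $i$ by
\begin{equation}\label{eq:tolerance}
\tau_i(z)=\begin{cases}
s_i(z)&\text{in the exclusive auction}\\[2pt]
\max\big\{4s_i(z)-1,\ \tfrac14(9s_i(z)-1)\big\}&\text{in the sharing auction.}
\end{cases}
\end{equation}
The null bid has tolerance zero.
To deny a participant a positive payoff, the others must spend at least $b_i\tau_i(z)$ against every bid $z$ that she could make.

\begin{theorem}\label{thm:valid}
Suppose that $u_i\le0$ at an equilibrium, and let $p(e)=\sum_{k\ne i}x_k(e)$. Then every bid $z$ of participant $i$ satisfies
\begin{equation}\label{eq:valid}
\sum_{e\in\supp(z)}p(e)\ \ge\ b_i\,\tau_i(z).
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $z$ is non-null. Let $P$ be the left side of (\ref{eq:valid}), and let $c$ be her charge if she switches to $z$.
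The switch is not profitable, so $b_is_i(z)\le c$.
In the exclusive auction, item $e\in\supp(z)$ contributes at most $p(e)$ to the charge, so $c\le P$.
In the sharing auction, we sum parts (b) and (c) of Lemma~\ref{lem:cost} over $\supp(z)$. This gives $c\le(b_i+P)/4$ and $c\le(b_i+4P)/9$.
In each case (\ref{eq:valid}) follows by rearranging.
\end{proof}

The total spending of the other participants is then at least the value of the following linear program:
\begin{alignat}{2}
\text{minimize}\quad \sum_{e}p(e)& &&\label{LP}\\
\text{subject to}\quad \sum_{e\in\supp(z)}p(e)&\ge b_i\,\tau_i(z)&\qquad&\text{for all bids } z\nonumber\\
p(e)&\ge0&&\text{for all items } e\nonumber
\end{alignat}
Its dual has a variable $y_z$ for each bid:
\begin{alignat*}{2}
\text{maximize}\quad \sum_z b_i\,\tau_i(z)\,y_z& &&\\
\text{subject to}\quad \sum_{z:\,e\in\supp(z)}y_z&\le1&\qquad&\text{for all items } e\\
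y_z&\ge0&&\text{for all bids } z
\end{alignat*}
All of our dual solutions are built from the distribution $\lambda$ in (\ref{eq:aps}).

\begin{corollary}\label{cor:dual}
For each APS bundle $S$ of participant $i$, let $F(S)$ be a family of bids whose supports are disjoint subsets of $S$. Suppose that
\begin{equation}\label{eq:criterion}
\sum_S\lambda_S\sum_{z\in F(S)}\tau_i(z)\ >\ \sum_{k\in N'\setminus\{i\}}b_k.
\end{equation}
Then participant $i$ receives value at least $q_i$ at every equilibrium.
\end{corollary}
\begin{proof}
Set $y_z=\frac{1}{b_i}\sum_{S:\,z\in F(S)}\lambda_S$.
The dual constraint for item $e$ has left side at most $\frac1{b_i}\sum_{S\ni e}\lambda_S\le1$. So $y$ is feasible, and its value is the left side of (\ref{eq:criterion}).

If $u_i\le0$ at some equilibrium, then Theorem~\ref{thm:valid} gives a feasible solution $p$ of (\ref{LP}).
Its value is at most the right side of (\ref{eq:criterion}), because participant $k$ spends at most $b_k$.
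This contradicts weak duality. Hence $u_i>0$, and Lemma~\ref{lem:safe} applies.
\end{proof}

\section{The Share Guarantee with Arbitrary Entitlements}\label{sec:arbitrary}
Throughout this section $M'=M$, and the right side of (\ref{eq:criterion}) is at most $1-b_i$.

\subsection{A Quarter of the Share}
In the exclusive auction, the dual solution places its weight on two halves of each APS bundle.
Indivisibility may prevent the halves from having equal value.
But a gap in the subset sums then forces one of the quantities $\mu_i$ to be small, and this repays the loss.

\begin{lemma}\label{lem:split}
Consider the exclusive auction. Let $a\in\mathcal{A}_i$, $S\subseteq M$ and $0<\eta<1$ satisfy $q_i\le\frac{1+\eta}{4}\,a(S)$. Then there is a partition $S=S_1\cup S_2$ with
\[
s_i(a|_{S_1})+s_i(a|_{S_2})\ >\ 2-\frac1{1-\eta}.
\]
\end{lemma}
\begin{proof}
Scale $a$ and $q_i$ so that $a(S)=1$. The right side is less than $1$, so it also suffices to show that the left side is at least $1$.

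Choose $S_1\subseteq S$ to maximize $a(S_1)$ subject to $a(S_1)\le\frac12$, and let $S_2=S\setminus S_1$.
Write $a(S_1)=\frac12-\delta$ and $a(S_2)=\frac12+\delta$.
No subset of $S$ has value strictly between these two numbers, since that subset or its complement would be a better choice of $S_1$.

If $a(S_1)=0$, then $S$ has just one item of positive value, and this item meets the quota. Thus $s_i(a|_{S_2})=1$ and we are done.
So assume that $a(S_1)>0$. Let $m_j=\mu_i(a|_{S_j})$, and put
\[
R=\frac{m_1}{1/2-\delta}+\frac{m_2}{1/2+\delta}.
\]
The two allowances sum to $2-R$.
Because $S_1$ and $S_2$ are disjoint, $m_1+m_2$ is the value of a subset of $S$. So there are two cases.

First, suppose that $m_1+m_2\le\frac12-\delta$. Then $R\le1$, as required.

Second, suppose that $m_1+m_2\ge\frac12+\delta$. As $m_1,m_2<q_i\le\frac{1+\eta}4$, we obtain $2\delta<\eta$. Therefore
\[
R\ <\ \frac{4q_i}{1-4\delta^2}\ \le\ \frac{1+\eta}{1-\eta^2}\ =\ \frac1{1-\eta}.\qedhere
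\]
\end{proof}

\begin{theorem}\label{thm:quarter}
For XOS valuations and arbitrary entitlements, there is an allocation in which every agent $i$ receives value at least
\[
\frac{1+2b_i}{4+4b_i}\cdot\aps_i.
\]
\end{theorem}
\begin{proof}
Hold the exclusive auction among the agents with positive APS, using the stated values as quotas.
Fix a participant $i$ and let $\eta=b_i/(1+b_i)$. Then $q_i=\frac{1+\eta}4\aps_i$ and $2-\frac1{1-\eta}=1-b_i$.

For each APS bundle $S$, take a clause $a$ with $a(S)\ge\aps_i$.
Let $F(S)$ consist of the two bids given by Lemma~\ref{lem:split}. Their tolerances sum to more than $1-b_i$, so (\ref{eq:criterion}) holds.
By Corollary~\ref{cor:dual}, every equilibrium meets all the quotas, and by Claim~\ref{cl:exists} there is an equilibrium.
\end{proof}

No larger constant can be proved for all equilibria of this auction.

\begin{theorem}\label{thm:quarter-tight}
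For every $\rho\in(\frac14,1]$, there is an instance in which the exclusive auction with quotas $\rho\cdot\aps_i$ has an equilibrium where some agent receives nothing.
\end{theorem}
\begin{proof}
Choose integers $N\ge2$ and $K$ with $4(1-\frac1N)(\rho-\frac1K)\ge1$, and put $b=1/N$.
There are $2KN$ items, of which $KN$ are {\em common}.
Agent~$0$ has entitlement $b$ and a single clause, which gives value $1/K$ to each common item and zero to the others.
There are $KN$ further agents, each with entitlement $(1-b)/(KN)$. Their clauses are the indicator vectors of the single items.
Every agent has APS equal to $1$.

Let the further agents bid on distinct common items, and let agent~$0$ submit the null bid.
Each further agent has allowance $1$ and no charge, which is optimal.
Suppose that agent~$0$ switches to a bid on common items of total value $t$.
If $t<\rho$, her allowance is zero.
Otherwise her allowance is at most $1-(\rho-\frac1K)/t$, and her charge is $b\cdot\min\{1,(1-b)t\}$.
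By the AM--GM inequality, $(1-b)t+(\rho-\frac1K)/t\ge1$. So the switch does not give her a positive payoff.
\end{proof}

\subsection{Half of the Share up to One Item}
The agent who fails in Theorem~\ref{thm:quarter-tight} has only small items. The sharing auction serves such agents much better.

\begin{theorem}\label{thm:half}
For XOS valuations and arbitrary entitlements, there is an allocation in which every agent $i$ receives value at least
\[
\frac12\,\aps_i-\max_{e\in M}v_i(\{e\}).
\]
\end{theorem}
\begin{proof}
Hold the sharing auction among the agents for whom the stated value is positive, using these values as quotas.
For each APS bundle $S$ of participant $i$, take a clause $a$ with $a(S)\ge\aps_i$, and let $F(S)$ consist of the single bid $z=a|_S$.
Then $q_i+z^{\max}\le\frac12\aps_i\le\frac12z(M)$.
So $s_i(z)\ge\frac12$, and $\tau_i(z)\ge1>1-b_i$. Now apply Corollary~\ref{cor:dual} and Claim~\ref{cl:exists}.
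\end{proof}

In particular, if no item is worth more than $\varepsilon\cdot\aps_i$ to any agent $i$, then every agent can receive $(\frac12-\varepsilon)\aps_i$.
Again the constant is exact for the auction.

\begin{theorem}\label{thm:half-tight}
For every $\rho\in(\frac12,1)$ and $\varepsilon>0$, there is an instance with the following properties. No item is worth more than $\varepsilon\cdot\aps_i$ to any agent $i$, and the sharing auction with quotas $\rho\cdot\aps_i$ has an equilibrium where some agent receives nothing.
\end{theorem}
\begin{proof}
Choose $n$ with $\frac12+\frac1n<\rho$, and a multiple $K$ of $n$ with $\frac1K\le\min\{\varepsilon,1-\rho\}$.
Place $K/n$ items in each cell of an $n\times n$ grid. There are $n$ agents with equal entitlements.
Agent~$1$ has a clause for each column, and every other agent has a clause for each row. A clause gives value $1/K$ to each of the $K$ items in its line, and zero to the rest.
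Every APS equals $1$.

Let agent $k\ge2$ bid on all of row $k$, and let agent~$1$ submit the null bid.
Each agent $k\ge2$ has no charge and has allowance $1-\rho-\frac1K\ge0$, which is the largest possible.
Suppose that agent~$1$ switches to a bid $z$ on $j\le K$ items of a column.
At most $K/n$ of them lie in row~$1$, and she is allotted a fraction $K/(K+j)$ of each of the others. Thus
\[
\sum_e\xi_1(e)z(e)\ \le\ \frac1n+\frac{j}{K+j}\ \le\ \frac1n+\frac12\ <\ \rho.
\]
By (\ref{eq:fractional}), her payoff would be negative.
\end{proof}

\section{The Share Guarantee with Equal Entitlements}\label{sec:equal}
With equal entitlements, we can first serve the agents who are content with one or two items.
Each remaining agent then has at most one item of large value in any clause.
By capping that item in her bid, she keeps the rounding loss of the sharing auction small.

\begin{theorem}\label{thm:equal}
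For any number of agents with XOS valuations and equal entitlements, there is an allocation in which every agent receives at least $2/7$ of her anyprice share, and hence at least $2/7$ of her maximin share.
\end{theorem}
\begin{proof}
Set aside the agents whose APS is zero, and scale the other valuations so that $\aps_i=1$. We proceed in three phases.
\begin{enumerate}
\item While some remaining agent has value at least $2/7$ for a remaining item, give it to her and remove both.
\item While some remaining agent has value at least $2/7$ for a pair of remaining items, give her the pair and remove both the agent and the pair.
\item Hold the sharing auction for the remaining items $M'$ among the remaining agents $N'$, with all quotas equal to $2/7$, and select an equilibrium.
\end{enumerate}
Let $M_1$ and $M_2$ be the sets of items given away in the first two phases. These phases remove $r=|M_1|+\frac12|M_2|$ agents.
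Fix $i\in N'$. She values every item of $M_2\cup M'$ below $2/7$, and every pair of items of $M'$ below $2/7$.

For each of her APS bundles $S$, define
\[
w(S)=|S\cap M_1|+\tfrac12|S\cap M_2|.
\]
We will choose $F(S)$ so that
\begin{equation}\label{eq:target}
\sum_{z\in F(S)}\tau_i(z)\ \ge\ 1-w(S).
\end{equation}
If $w(S)\ge1$, take $F(S)$ to be empty.
Otherwise $w(S)\in\{0,\frac12\}$. Take a clause $a$ with $a(S)\ge1$, and let $V=a(S\cap M')$.
If $w(S)=0$ then $V\ge1$. If $w(S)=\frac12$ then $S$ has lost just one item, which lies in $M_2$, and so $V>5/7$.

Let $\alpha_1\ge\alpha_2$ be the two largest entries of $a$ on $S\cap M'$. Both exist and are positive, since $V>2/7>\alpha_1$. Moreover, $\alpha_1+\alpha_2<2/7$.
Let $F(S)$ consist of the bid $z$ with clause $a$, set $S\cap M'$ and cap $\alpha_2$.
Then $z(M)=V-\alpha_1+\alpha_2$ and $z^{\max}=\alpha_2$. For any $\theta\ge\frac12$,
\begin{equation}\label{eq:cap}
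\theta\,z(M)-z^{\max}\ =\ \theta(V-\alpha_1)-(1-\theta)\alpha_2\ \ge\ \theta(V-\alpha_1-\alpha_2)\ >\ \theta\Big(V-\frac27\Big).
\end{equation}
If the right side is at least $q_i=2/7$, then (\ref{eq:sharing}) gives $s_i(z)>1-\theta$.

First, suppose that $w(S)=0$, and take $\theta=\frac12$. The right side of (\ref{eq:cap}) is at least $\frac12\cdot\frac57>\frac27$.
So $s_i(z)>\frac12$, and $\tau_i(z)\ge4s_i(z)-1>1$.

Second, suppose that $w(S)=\frac12$, and take $\theta=\frac23$. The right side of (\ref{eq:cap}) is at least $\frac23\cdot\frac37=\frac27$.
So $s_i(z)>\frac13$, and $\tau_i(z)\ge\frac14(9s_i(z)-1)>\frac12$.

Thus (\ref{eq:target}) holds for every APS bundle.
By (\ref{eq:aps}), each item lies in $S$ with probability at most $1/n$, so $\sum_S\lambda_Sw(S)\le r/n$. Therefore
\[
\sum_S\lambda_S\sum_{z\in F(S)}\tau_i(z)\ \ge\ 1-\frac rn\ >\ \frac{n-r-1}{n}\ \ge\ \sum_{k\in N'\setminus\{i\}}b_k.
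\]
By Corollary~\ref{cor:dual}, agent $i$ receives value at least $2/7$ in the third phase.
The agents removed in the first two phases receive at least $2/7$ by construction.
\end{proof}

\end{document}
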